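\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Submersions from pseudo-hyperbolic spaces]
{A short proof of the classification of pseudo-Riemannian submersions
with totally geodesic fibres from pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C12, 17A75}
\keywords{Pseudo-Riemannian submersions, Hopf fibrations, composition
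algebras.}

\begin{abstract}
We give an elementary proof of B\u adi\c toiu's theorem that every
pseudo-Riemannian submersion with connected totally geodesic fibres
from a real pseudo-hyperbolic space is equivalent to a Hopf
submersion. The proof treats all dimensions and signatures at once,
and it uses neither curvature tensors nor algebraic topology. It also
yields a local version of the theorem.
\end{abstract}
\maketitle

\section{Introduction and the main theorem}\label{s1}

\noindent The Hopf fibrations are the basic examples in the theory of
Riemannian submersions of O'Neill \cite{one} and Gray \cite{gra}. They
have indefinite analogues, built from the complex numbers, the
quaternions, the octonions and the split forms of these algebras. In
this paper we start from an arbitrary pseudo-Riemannian submersion with
connected totally geodesic fibres from a pseudo-hyperbolic space, and
we read off the algebra from the fibres near a given one. We begin with
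what is known for spheres and then turn to indefinite metrics.

For round spheres the classification is due to Escobales \cite{esc}
and Ranjan \cite{ran}; Ranjan's approach makes the horizontal space a
Clifford module. Earlier, Wong \cite{wong} and Wolf \cite{wolf} had
studied families of parallel great spheres. The subspaces spanned by
such spheres are graphs of linear maps satisfying the Hurwitz matrix
equations. In this spirit Gluck, Warner and Ziller \cite{gwz} gave an
elementary proof that fibrations by parallel great spheres are Hopf
fibrations.

In indefinite signature, Magid \cite{mag} treated anti-de Sitter spaces
over a Riemannian base, and B\u adi\c toiu and Ianu\c s \cite{dga}
treated all pseudo-hyperbolic spaces over a Riemannian base. After
partial results in \cite{tohoku}, B\u adi\c toiu settled the general
case. As usual, the base and the fibres are assumed to have positive
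dimension.

\begin{theorem}[{\cite[Theorem 1.1]{bad}}]\label{t:main}
Every pseudo-Riemannian submersion $\pi:H^a_l\to B$ with connected
totally geodesic fibres, from the pseudo-hyperbolic space of curvature
$-1$ onto a pseudo-Riemannian manifold, is equivalent to one of the
Hopf submersions
\[
\begin{array}{ll}
(a)\ \ \pi_{\mathbb C}:H^{2m+1}_{2t+1}\to\mathbb CH^m_t,\ \ 0\le t\le m,
 \quad &
(b)\ \ \pi_{\mathbb A}:H^{2m+1}_{m}\to\mathbb AP^m,\\[3pt]
(c)\ \ \pi_{\mathbb H}:H^{4m+3}_{4t+3}\to\mathbb HH^m_t,\ \ 0\le t\le m,
 &
(d)\ \ \pi_{\mathbb B}:H^{4m+3}_{2m+1}\to\mathbb BP^m,\\[3pt]
(e)\ \ \pi^1_{\mathbb O}:H^{15}_{15}\to H^8_8(-4), &
(f)\ \ \pi_{\mathbb O'}:H^{15}_{7}\to H^8_4(-4),\\[3pt]
(g)\ \ \pi^2_{\mathbb O}:H^{15}_{7}\to H^8(-4). &
\end{array}
\]
\end{theorem}

The proof in \cite{bad}, which is the only one we know of, first
identifies $B$. It relies on the classification of special Osserman
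manifolds, the earlier classifications over a definite base, the
homotopy sequence of a fibration, restrictions coming from
parallelizability, and the table of Clifford algebras. Further
arguments exclude the Cayley planes and show that two submersions onto
the same base are equivalent. We need none of these steps, because we
never study the geometry of $B$. Apart from basic manifold theory and
the identity theorem for analytic functions, we quote only Hurwitz's
theorem on composition algebras. It serves to name an algebra that has
already been constructed.

Our proof has two earlier sources. The use of graphs and of Hurwitz's
theorem follows \cite{wong,wolf,gwz}, and the product in Proposition
\ref{p:product} is a form of Ranjan's Clifford action. The invariance
property in Proposition \ref{p:invariant} is the $J^2$-condition of
Cowling, Dooley, Kor\'anyi and Ricci \cite{cdkr}, and the proof of
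Theorem \ref{t:normal} adapts their positive definite argument, as
presented by Kor\'anyi and Ricci \cite[\S1 and Theorem 3.1]{kr}.
Indefinite modules with the $J^2$-condition were classified in
\cite{gkmv} by means of the dimensions of Clifford modules; we do not
use that result. Our contribution is a direct passage from the
submersion to this algebra, and back, that works in every signature.
It needs no distance between fibres, and it does not require every
fibre to be reached by a geodesic from a given one.

Section \ref{s2} fixes the notation, and \S\ref{s3} describes the Hopf
submersions. The core of the proof is \S\ref{s4}, where we put the
fibres near a point in normal form. In \S\ref{s5} we show that these
fibres determine the submersion. Theorem \ref{t:main} and its local
version are deduced in \S\ref{s6}.

\section{Preliminaries}\label{s2}

\begin{defn}
A smooth surjective submersion $\pi:M\to B$ of pseudo-Riemannian
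manifolds is a \emph{pseudo-Riemannian submersion} if each vertical
space $\cV_p=\ker\pi_{*p}$ is non-degenerate and $\pi_{*p}$ is
isometric on the horizontal space $\cH_p=\cV_p^\perp$. Two such maps
$\pi$ and $\pi'$ are \emph{equivalent} if
$\pi'\circ f=\tilde f\circ\pi$ for an isometry $f$ of the total spaces
and an isometry $\tilde f$ of the bases.
\end{defn}

Let $W$ be a real vector space of dimension $a+1$ with a non-degenerate
symmetric form $\langle\cdot,\cdot\rangle$ having $l+1$ positive
squares. Write $N(x)=\langle x,x\rangle$, and denote adjoints by an
upper star. Then $M=H^a_l$ is the quadric $\{N=1\}$, or one of its two
sheets if $l=0$, with the metric $-\langle\cdot,\cdot\rangle$. It is
connected.

The geodesic of $M$ with initial velocity $v\in T_pM=p^\perp$ solves
$\ddot\gamma=-N(v)\gamma$. Hence, if $N(v)>-1$,
\begin{equation}\label{e:exp}
\frac{p+v}{\sqrt{1+N(v)}}=\exp_p(\tau v),
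\end{equation}
where $\tau$ depends only on $N(v)$. Explicitly, $\tau$ equals
$k^{-1}\arctan k$, $1$ or $k^{-1}\operatorname{artanh}k$ according as
$N(v)$ equals $k^2$, $0$ or $-k^2$, with $k>0$.

The next two facts are standard (see \cite{one2} for the first). We
include proofs valid in any signature.

\begin{lemma}\label{l:standard}
Let $\pi:M\to B$ be as in Theorem \ref{t:main}.
\begin{itemize}
\item[(a)] If $v\in\cH_p$, then $s\mapsto\pi(\exp_p sv)$ is the
geodesic of $B$ with initial velocity $\pi_*v$.
\item[(b)] The non-degenerate subspace $E_p=\R p\oplus\cV_p$ of $W$ is
the same for all points $p$ of a fibre $F$. Denoting it by $E$, we have
$\cH_p=E^\perp$ for $p\in F$, and $F$ is open in $E\cap M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take local coordinates $(u,y)$ with $\pi(u,y)=u$, and let
$(\xi,\eta)$ be the dual momenta. The metrics identify horizontal
vectors with covectors $(\xi,0)$, and $\pi_*$ on them with
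$(\xi,0)\mapsto\xi$. The Hamiltonians of the two geodesic flows
therefore satisfy $h_M(u,y,\xi,0)=h_B(u,\xi)$. Along $\{\eta=0\}$,
Hamilton's equations give
\[
\dot\eta=0,\qquad \dot u=\partial_\xi h_B,\qquad
\dot\xi=-\partial_u h_B .
\]
So this submanifold is invariant, and its flow projects to that of $B$.

(b) Let $U,V$ be vector fields tangent to $F$. The ordinary derivatives
along $U$ of the position vector $p$ and of $V$ are $U$ and
$\nabla_UV-\langle U,V\rangle p$. Both lie in $E_p$, since $F$ is
totally geodesic. As $F$ is connected, $E_p$ is constant on $F$.
Clearly $\cH_p=E_p^\perp$, and $F$ has the same dimension as $E\cap M$.
\end{proof}

We write $\mathbb A$, $\mathbb B$ and $\mathbb O'$ for the para-complex
numbers, the para-quaternions and the para-octonions. These are the
\emph{split} forms of $\mathbb C$, $\mathbb H$ and $\mathbb O$, and
their norms $N(x)=x\bar x$ have neutral signature.

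\begin{theorem}[{Hurwitz; see \cite[Chapter 6]{harvey}}]\label{t:hurwitz}
Let $K$ be a finite-dimensional real algebra, not necessarily
associative, with a two-sided identity and with $\dim K\ge2$. Suppose
that a non-degenerate quadratic form $N$ on $K$ satisfies
$N(xy)=N(x)N(y)$. Then $K$ is isomorphic to one of $\mathbb C$,
$\mathbb A$, $\mathbb H$, $\mathbb B$, $\mathbb O$, $\mathbb O'$, with
$N(x)=x\bar x$.
\end{theorem}

Only the first four of these algebras are associative. In all six,
\begin{equation}\label{e:identities}
\langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle,
\qquad (yx)\bar x=N(x)y .
\end{equation}

\section{The construction of the Hopf submersions}\label{s3}

This section recalls the maps listed in Theorem \ref{t:main} and checks
that they satisfy its hypotheses.

\begin{defn}
Let $K$ be one of the six algebras above, and let $m\ge1$ and
$0\le t\le m$. The triple $(K,m,t)$ is \emph{admissible} if $t=m$
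whenever $K$ is split, and $m=1$ whenever $K$ is not associative.
\end{defn}

Given an admissible triple, put $\eps_i=1$ for $0\le i\le t$ and
$\eps_i=-1$ for $t<i\le m$. Take $W=K^{m+1}$ with
$N(z)=\sum_i\eps_iN(z_i)$. This form has at least two positive squares,
so $M$ is the whole quadric $\{N=1\}$. Let $G$ be the connected
component of $1$ in $\{x\in K\mid N(x)=1\}$. We define the Hopf
submersion $\pi_0:M\to B_0$ of the triple.

\subsection{The associative case}
Here $G$ is a group, and it acts isometrically on $M$ by right
multiplication. The action is free and proper, because $z'=zg$ implies
$g=\sum_i\eps_i\bar z_iz'_i$. For $z\in M$, the map $x\mapsto zx$ is a
linear isometry of $K$ onto $zK$. So the orbit $zG$ is a component of
$M\cap zK$, and it is non-degenerate and totally geodesic. Thus
$\pi_0:M\to B_0=M/G$ is a pseudo-Riemannian submersion with connected
totally geodesic fibres for a unique metric on $B_0$.

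For $K=\mathbb C,\mathbb A,\mathbb H,\mathbb B$, the quotient $B_0$ is
by definition $\mathbb CH^m_t$, $\mathbb AP^m$, $\mathbb HH^m_t$,
$\mathbb BP^m$, respectively. These are the maps $(a)$--$(d)$.

\subsection{The octonionic case}
Here $m=1$; write $\eps=\eps_1$. Give $\R\times K$ the form
$N(s,w)=s^2+\eps N(w)$, and set
\[
\varphi(x,y)=\bigl(\tfrac12(N(x)-\eps N(y)),\ y\bar x\bigr).
\]
Then $N(\varphi(p))=N(p)^2/4$. So $\varphi$ restricts to a map $\pi_0$
from $M$ to the component $B_0$ of $\{N=1/4\}$ through $(1/2,0)$, which
we endow with the metric $-\langle\cdot,\cdot\rangle$. The triples
$(\mathbb O,1,1)$, $(\mathbb O',1,1)$ and $(\mathbb O,1,0)$ give the
maps $(e)$, $(f)$ and $(g)$. (In \cite{bad} the last entry of $\varphi$
is $\bar xy$. Conjugating $x$, $y$ and $w$ exchanges the two formulas.)

Let $D$ be the differential of $\varphi$ at $p=(x,y)\in M$. By
\eqref{e:identities},
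\[
D^*(s,w)=(sx+\eps\bar wy,\ wx-sy),\qquad N(D^*(s,w))=N(s,w).
\]
Hence $(\ker D)^\perp=\operatorname{im}D^*$ is non-degenerate, and $D$
maps it isometrically onto $\R\times K$ with inverse $D^*$.
Differentiating $N\circ\varphi=N^2/4$ gives $D^*\varphi(p)=p/2$. So
$\ker D\subset p^\perp$, and $D$ maps $(\ker D)^\perp\cap p^\perp$
isometrically onto $\varphi(p)^\perp=T_{\varphi(p)}B_0$.

If $(s,w)\in B_0$ and $s\neq-1/2$, then \eqref{e:identities} gives
\[
\pi_0^{-1}(s,w)=\{(x,cx)\mid N(x)=s+\tfrac12\}
=M\cap\{(x,cx)\mid x\in K\},\qquad c=\frac{w}{s+\frac12}.
\]
This linear section is non-empty, connected and totally geodesic. The
value $s=-1/2$ occurs only for $\eps=1$, and exchanging $x$ and $y$
reduces it to $s=1/2$. Thus $\pi_0$ is again a pseudo-Riemannian
submersion with connected totally geodesic fibres.

\medskip
In both cases the fibres have dimension $\dim K-1$. Moreover, if
$c_1,\dots,c_m\in K$ and $\rho=1+\sum_{i\ge1}\eps_iN(c_i)>0$, then
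\begin{equation}\label{e:hopf}
\pi_0\ \text{ is constant on }\
\{\rho^{-1/2}(x,c_1x,\dots,c_mx)\mid x\in G\}.
\end{equation}

\begin{remark}
For $K=\mathbb A$ we have $-1\notin G$. So $\mathbb AP^1$, as defined
here and in \cite[\S3.2]{bad}, is a double cover of the quadric
$H^2_1(-4)$. The map $\varphi$ onto that quadric has disconnected
fibres.
\end{remark}

\section{The geometry of the fibres}\label{s4}

Let $\pi:M\to B$ be as in Theorem \ref{t:main}. Fix a point $e\in M$,
let $F$ be the fibre through $e$, and put $E=E_e$ and $\cH=E^\perp$.
Then $W=E\oplus\cH$, with $\dim E\ge2$ and $\cH\neq0$. By Lemma
\ref{l:standard}(b), the cone $\R_{>0}F$ is open in $E$. In particular,
$F$ spans $E$.

\subsection{The nearby fibres are graphs}
For $X\in\cH$ and $x\in F$, let $Xx\in\cH$ be the horizontal lift at
$x$ of the vector $\pi_{*e}X$. The map $R_x:X\mapsto Xx$ is a linear
isometry of $\cH$, and $R_e=\Id$. When $N(X)>-1$, put
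\[
q(x,X)=\frac{x+Xx}{\sqrt{1+N(X)}}\in M .
\]

\begin{proposition}\label{p:product}
The product $Xx$ extends to a bilinear map $\cH\times E\to\cH$ with
\begin{equation}\label{e:norm}
Xe=X,\qquad N(Xx)=N(X)N(x).
\end{equation}
For all $X$ near $0$, the set $q(F,X)$ lies in one fibre, and the span
of that fibre is the graph $\{x+Xx\mid x\in E\}$.
\end{proposition}

\begin{proof}
By \eqref{e:exp} and Lemma \ref{l:standard}(a),
\[
\pi(q(x,X))=\exp_{\pi(e)}(\tau\,\pi_{*e}X),
\]
where $\tau$ depends only on $N(X)$. The right side does not depend on
$x\in F$. So $q(F,X)$ lies in one fibre, and $x+Xx\in E_{q(e,X)}$ for
all $x\in F$.

The subspace $E_p$ depends continuously on $p$. Hence, for $X$ near
$0$, the subspace $E_{q(e,X)}$ is the graph of a linear map
$L_X:E\to\cH$, and $Xx=L_Xx$ for $x\in F$. By scaling $X$, the map
$x\mapsto Xx$ has a linear extension $L_X$ for every $X\in\cH$. This
extension is unique because $F$ spans $E$, so it is also linear in $X$.
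The second identity in \eqref{e:norm} holds on the open cone
$\R_{>0}F$, hence on $E$.
\end{proof}

We keep the notation $L_Xx=Xx=R_xX$ for all $x\in E$. Polarizing
\eqref{e:norm} in $x$ gives
\begin{equation}\label{e:LL}
L_X^*L_X=N(X)\,\Id_E .
\end{equation}

\begin{corollary}\label{c:chart}
\begin{itemize}
\item[(a)] The map $q$ is a real analytic diffeomorphism from a
neighbourhood of $(e,0)$ in $F\times\cH$ onto a neighbourhood of $e$ in
$M$. In this chart, $\cV$ is the tangent distribution of the slices
$X=\mathrm{const}$.
\item[(b)] The distribution $\cV$ is real analytic on $M$.
\item[(c)] If $P$ is the orthogonal projection of $W$ onto the span of
any fibre, then the function $p\mapsto N(Pp)$ is constant on every
fibre.
\end{itemize}
\end{corollary}

\begin{proof}
The map $q$ is analytic because the product is bilinear. Its
differential at $(e,0)$ is the identity of $\cV_e\oplus\cH$. The slices
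lie in fibres and have the same dimension as the fibres. This proves
(a), and (b) follows because $e$ is arbitrary.

For the same reason it suffices to prove (c) for the projection onto
$E$. In that case $N(Pq(x,X))=1/(1+N(X))$ does not depend on $x$. So
the differential of the polynomial $N(Pp)$ vanishes on $\cV$ near $e$.
By (b) and the identity theorem, it vanishes on $\cV$ everywhere. Since
the fibres are connected, (c) follows.
\end{proof}

\subsection{The invariant subspaces}
Call a subspace of $\cH$ \emph{invariant} if every $R_x$, $x\in E$,
maps it into itself. If $Y\in\cH$ and $N(Y)\neq0$, then by \eqref{e:LL}
the map $L_Y$ is injective and its image $YE$ is non-degenerate.
Moreover, $L_YL_Y^*/N(Y)$ is the orthogonal projection of $\cH$ onto
$YE$. The key step is to apply Corollary \ref{c:chart}(c) to two fibres
near $F$.

\begin{proposition}\label{p:invariant}
If $N(Y)\neq0$, then $YE$ and its orthogonal complement in $\cH$ are
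invariant.
\end{proposition}

\begin{proof}
After scaling, we may assume that $Y$ is near $0$. Then the image of
the map $S:E\to W$, $Sx=x+Yx$, is the span of a fibre. We have
$S^*(x+Z)=x+L_Y^*Z$ for $x\in E$ and $Z\in\cH$, and so
$S^*S=(1+N(Y))\Id_E$. The orthogonal projection onto this span is
therefore $P=SS^*/(1+N(Y))$, and
\[
N(Pp)=\frac{N(S^*p)}{1+N(Y)} .
\]
Fix $x\in F$. For $X$ near $0$, the points $q(x,X)$ and $q(e,X)$ lie in
one fibre, so Corollary \ref{c:chart}(c) gives
\[
N(x+L_Y^*R_xX)=N(e+L_Y^*X).
\]
Both sides are polynomials in $X$. Comparing their quadratic terms, we
get
\[
R_x^*\,L_YL_Y^*\,R_x=L_YL_Y^* .
\]
Since $R_x^*=R_x^{-1}$, the map $R_x$ commutes with the orthogonal
projection onto $YE$. As $F$ spans $E$, the same holds for all
$x\in E$.
\end{proof}

\subsection{The algebra of a fibre}
The rest of this section is linear algebra.

\begin{theorem}\label{t:normal}
There are an admissible triple $(K,m,t)$ and a linear isometry
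$W\cong K^{m+1}$ under which $E=K\times\{0\}$, $e=(1,0,\dots,0)$,
$\cH=\{0\}\times K^m$, and the product $\cH\times E\to\cH$ becomes
\[
(c_1,\dots,c_m)\,x=(c_1x,\dots,c_mx).
\]
\end{theorem}

\begin{proof}
{\bf Step 1: splitting $\cH$.}
Choose $Y_1\in\cH$ with $N(Y_1)=\pm1$. The orthogonal complement of
$Y_1E$ in $\cH$ is non-degenerate and invariant. If it is non-zero, it
contains a vector $Y_2$ with $N(Y_2)=\pm1$, and then it contains
$Y_2E$. Continuing in this way, we obtain an orthogonal decomposition
\[
\cH=Y_1E\oplus\dots\oplus Y_mE,\qquad \eps_i:=N(Y_i)=\pm1,\qquad m\ge1 .
\]
If $E$ is indefinite, choose $u\in E$ with $N(u)=-1$. At each stage we
may then take $Y_iu$ instead of $Y_i$, so we can arrange that all
$\eps_i=1$. In any case we list the positive signs first, and we let
$t$ be their number.

{\bf Step 2: the product on $E$.}
Since $Y_iE$ is invariant and $L_{Y_i}$ is injective, the formula
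\[
(Y_ix)y=Y_i(x*_iy)
\]
defines a bilinear product $*_i$ on $E$. By \eqref{e:norm}, $e$ is a
two-sided identity and $N(x*_iy)=N(x)N(y)$. By Theorem \ref{t:hurwitz},
$K=(E,*_1)$ is one of the six algebras. If $K$ is split, then $t=m$ by
Step 1.

{\bf Step 3: comparing the products.}
Suppose that $m\ge2$, and let $i\ge2$. For $z\in E$ near $0$, the
vector $Y=Y_1+Y_iz$ has $N(Y)\neq0$. Given $x,y\in E$, Proposition
\ref{p:invariant} provides $w\in E$ with $(Yx)y=Yw$, that is,
\[
Y_1(x*_1y)+Y_i\bigl((z*_ix)*_iy\bigr)=Y_1w+Y_i(z*_iw).
\]
The first components give $w=x*_1y$. The second components then give
\[
(z*_ix)*_iy=z*_i(x*_1y).
\]
This identity is linear in $z$, so it holds for all $z\in E$. Taking
$z=e$ shows that $*_i=*_1$, and the identity then says that $K$ is
associative.

Thus $(K,m,t)$ is admissible in all cases. The required isometry is the
inverse of $(z_0,\dots,z_m)\mapsto z_0+Y_1z_1+\dots+Y_mz_m$.
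\end{proof}

\section{The uniqueness theorem}\label{s5}

Analyticity lets us pass from a neighbourhood of one point to all of
$M$.

\begin{theorem}\label{t:unique}
Let $\pi:M\to B$ and $\pi_0:M\to B_0$ satisfy the hypotheses of Theorem
\ref{t:main}. If their vertical distributions agree on a non-empty open
set, then $\pi_0=\tilde f\circ\pi$ for an isometry
$\tilde f:B\to B_0$.
\end{theorem}

\begin{proof}
Both distributions are analytic by Corollary \ref{c:chart}(b), so they
agree on the connected manifold $M$. The fibres of either map are
connected, so they are the leaves of this common distribution. Two
surjective submersions with the same fibres differ by a diffeomorphism
$\tilde f$ of their bases. Since $\pi_*$ and $\pi_{0*}$ are isometric
on the same horizontal spaces, $\tilde f$ is an isometry.
\end{proof}

\section{Proof of the main theorem and a local version}\label{s6}

\begin{proof}[Proof of Theorem \ref{t:main}]
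Identify $W$ with $K^{m+1}$ by Theorem \ref{t:normal}. In particular
$l\ge1$, and $M$ is the total space of the Hopf submersion $\pi_0$ of
the triple $(K,m,t)$. Since $F$ is connected and contains $1$, we have
$F\subset G$. For $x\in F$ and $X=(c_1,\dots,c_m)$ near $0$,
\[
q(x,X)=(1+N(X))^{-1/2}(x,c_1x,\dots,c_mx).
\]
By \eqref{e:hopf}, $\pi_0$ is constant on each slice $q(F,X)$. The
fibres of $\pi$ and of $\pi_0$ both have dimension $\dim K-1$. So, by
Corollary \ref{c:chart}(a), the two vertical distributions agree near
$e$. By Theorem \ref{t:unique}, $\pi$ is equivalent to $\pi_0$, which
is one of the maps $(a)$--$(g)$.
\end{proof}

The same argument applies on open subsets of $H^a_l$. For round
spheres, compare \cite{gwz}.

\begin{theorem}\label{t:local}
Let $\mathcal F$ be a foliation of positive dimension and codimension
on a connected open set $U\subset H^a_l$. Suppose that $\mathcal F$ is
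given locally by pseudo-Riemannian submersions with totally geodesic
fibres. Then, up to an isometry of $H^a_l$, the leaves of $\mathcal F$
are the components of the intersections of $U$ with the fibres of one
of the Hopf submersions $(a)$--$(g)$.
\end{theorem}

\begin{proof}
Every point of $U$ has a connected neighbourhood $U'$ on which
$\mathcal F$ is given by such a submersion $\pi$ with connected fibres.
Lemma \ref{l:standard} holds for $\pi$, part (a) as long as the
geodesic stays in $U'$. In \S\ref{s4}, take for $F$ a connected,
relatively compact, open neighbourhood of $e$ in its fibre. For $X$
near $0$, the geodesic segments used in Proposition \ref{p:product}
then stay in $U'$ for all $x\in F$. The rest of \S\ref{s4} applies to
$U'$ without change.

Thus $T\mathcal F$ is analytic on $U$. As in the preceding proof, after
an isometry it agrees near one point with the vertical distribution of
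a Hopf submersion. By the identity theorem the two distributions agree
on $U$.
\end{proof}

\end{document}
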